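\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title{The Quotients of Hereditarily Indecomposable Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Banach space of density at most $\aleph_1$ either contains $\ell^1$ or is itself a quotient of a H.I. space. Under the Continuum Hypothesis this determines all quotients of H.I. spaces: they are the spaces of density at most the continuum which do not contain $\ell^1$. The last statement fails in the Cohen model, even for reflexive spaces, and so it is independent of ZFC.
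\end{abstract}
\maketitle

\textbf{Introduction.} An infinite dimensional Banach space is Hereditarily Indecomposable (H.I.) if none of its subspaces is the topological direct sum of two subspaces. Equivalently, for all subspaces $U,U'$ and all $\varepsilon>0$ there are $u\in U$, $u'\in U'$ with $\|u-u'\|<\varepsilon\|u+u'\|$. (Scalars are real, and ``subspace'' means closed infinite dimensional subspace.) The first such space is due to Gowers and Maurey \cite{GM}.

Argyros and Felouzis \cite{AF} discovered that these spaces have many quotients. They proved that a Banach space not containing $\ell^1$ has a subspace which is a quotient of a H.I. space. Argyros and Tolias \cite{AT} showed that for separable spaces there is no need to pass to a subspace, and Argyros and Raikoftsalis \cite{AR} showed that a separable reflexive space is a quotient of a reflexive H.I. space.

Nonseparable H.I. spaces also exist \cite{AT}, so these results leave open which Banach spaces are quotients of H.I. spaces. There are two necessary conditions. Such a quotient does not contain $\ell^1$, by the lifting property of $\ell^1$. Its density is at most the continuum $\mathfrak c$, because every H.I. space embeds into $\ell^\infty$ (\cite{PY}, \cite{AT}). In this paper we settle whether the two conditions are sufficient. Our main result, proved in ZFC, is the following dichotomy.

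\begin{theorem}\label{A}
A Banach space of density at most $\aleph_1$ either contains a subspace isomorphic to $\ell^1$ or is a quotient of a H.I. space, and not both.
\end{theorem}

For example, $C[0,\omega_1]$ and all reflexive or Asplund spaces of density $\aleph_1$ are quotients of H.I. spaces. Under the Continuum Hypothesis (CH) no restriction on the space remains.

\begin{theorem}\label{B}
Assume CH. A Banach space is a quotient of a H.I. space if and only if it does not contain $\ell^1$ and its density is at most $\mathfrak c$.
\end{theorem}

The next result shows that CH cannot be omitted here. It also shows that in Theorem \ref{A} one cannot replace $\aleph_1$ by $\aleph_2$, even if the continuum is assumed to be large.

\begin{theorem}\label{C}
Add at least $\aleph_2$ Cohen reals to a model of CH. In the resulting model $\aleph_2\le\mathfrak c$, the space $C[0,\omega_2]$ is not a quotient of a H.I. space, and there is a reflexive space of density $\aleph_2$ which is not a quotient of a H.I. space. Hence, if ZFC is consistent, the equivalence in Theorem \ref{B} is independent of ZFC.
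\end{theorem}

Our method also applies to $\ell^p$-saturated spaces, that is, spaces each subspace of which contains $\ell^p$. The following was proved for separable reflexive $X$ in \cite{AR}, after partial results in \cite{AF}.

\begin{theorem}\label{D}
Let $X$ have density at most $\aleph_1$ and not contain $\ell^1$. Then $X$ is a quotient of a $c_0$-saturated space and, for every $1<p<\infty$, of an $\ell^p$-saturated space.
\end{theorem}

We now explain the main difficulty and the plan of the paper. The proofs in \cite{AT} and \cite{AR} start from a countable ordinal which bounds the $\ell^1$ structure of the given space, and then use Schreier families of at least that order. A nonseparable space need not have such a bound. The $\ell^2$-sum of the Tsirelson spaces $T_\xi$, $\xi<\omega_1$, is an example.

In the first section we replace the diagonal spaces of \cite{AF} by inverse limits of strictly singular quotient maps. This reduces Theorem \ref{A} to finding one such map onto $X$, defined on a subspace of $\ell^\infty$ which again does not contain $\ell^1$.

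That map is constructed in the second and third sections, which are the core of the paper. We start, as in \cite{AT}, from a norm on $c_{00}$ defined by a dense subset of the sphere of $X$, and we enlarge it. No ordinal index is used. Instead, a sum of $d$ functionals is allowed whenever it is accompanied by an $\ell^1$-like sequence of $d-1$ vectors. On a subspace where the two norms were equivalent, finite $\ell^1$-like sequences could then be prolonged for ever. The delicate point is to keep the unit vectors weakly precompact. For this we use finite sets coming from Todorcevic's $\varrho$-function \cite{To}, which was applied to H.I. constructions in \cite{ALT}.

The fourth section extends the block-H.I. products of \cite{AF} from separable spaces to subspaces of $\ell^\infty$. The fifth contains the forcing argument. In the sixth we deduce the theorems above and a factorization result, and state what remains open.

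\section{\textbf{DIRECT PRODUCTS AND INVERSE LIMITS}}

In this section we describe the spaces that will be mapped onto $X$, and we collect the known results that we use.

\textbf{Notation.} A \emph{quotient map} is a bounded linear surjection. A bounded set is \emph{weakly precompact} if each of its sequences has a weakly Cauchy subsequence. A set $W$ in a Banach space $V$ \emph{almost absorbs} a set $B$ if for every $\varepsilon>0$ there is $\lambda$ with $B\subset\lambda W+\varepsilon B_V$. We need three classical theorems.
\begin{itemize}
\item[(R)] A bounded set is weakly precompact if and only if it contains no sequence equivalent to the usual basis of $\ell^1$ (Rosenthal \cite{R1}).
\item[(S)] The closed absolutely convex hull of a weakly precompact set is weakly precompact (Stegall; see \cite{R2}, \cite{Ro}).
\item[(P)] Every compact Hausdorff space of weight at most $\aleph_1$ is a continuous image of $\beta\N\setminus\N$ (Parovi\v cenko \cite{Pa}). Applied to the dual ball, this shows that every Banach space of density at most $\aleph_1$ embeds isometrically into $\ell^\infty/c_0$.
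\end{itemize}

Given Banach spaces $(X_n)_{n\ge1}$, let $\Omega_{00}$ be the space of finitely supported sequences $x=(x(n))_n$ with $x(n)\in X_n$. We write $Ex$ for the restriction of $x$ to $E\subset\N$, and $\ran x$ for the least interval containing $\supp x$. Also $x<y$ means $\supp x<\supp y$. A \emph{block space} is the linear span of a sequence $b_1<b_2<\cdots$ of nonzero vectors.

\begin{definition}
A \textbf{$d$-product} of $(X_n)$ is the completion $\tilde X$ of $\Omega_{00}$ under a norm which extends the norm of each $X_n$ and satisfies $\|Ex\|\le\|x\|$ for all intervals $E$. It is \textbf{block-H.I.} if for all block spaces $U,U'$ and $\varepsilon>0$ there are $u\in U$, $u'\in U'$ with $\|u-u'\|<\varepsilon\|u+u'\|$.
\end{definition}

The elements of $\tilde X$ are identified with sequences, and $\tilde X$ contains every $x$ with $\|x\|_1=\sum_n\|x(n)\|<\infty$. We put $\pi_nx=x(n)$.

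\begin{lemma}\label{hump}
Let $Z$ be a subspace of a $d$-product $\tilde X$ on which every $\pi_n$ is strictly singular. If $\tilde X$ is block-H.I., then $Z$ is H.I. If $\tilde X$ is the $\ell^p$-sum or the $c_0$-sum of $(X_n)$, then $Z$ is $\ell^p$-saturated or $c_0$-saturated, respectively.
\end{lemma}

\begin{proof}
Let $U,U'$ be subspaces of $Z$. The restriction to any finite set of coordinates is strictly singular on $Z$. So we can choose norm one vectors $z_k$, alternately in $U$ and $U'$, and $b_1<b_2<\cdots$ in $\Omega_{00}$ with $\|z_k-b_k\|<2^{-k-2}$. If $b=\sum a_kb_k$, then $|a_k|\le2\|b\|$, whence $\|\sum a_kz_k-b\|\le\|b\|/2$. Thus $(z_k)$ is equivalent to $(b_k)$, and both assertions follow.
\end{proof}

\begin{proposition}\label{limit}
Let $q_n:X_n\to X_{n-1}$, $n\ge1$, be strictly singular quotient maps, with $X_1$ infinite dimensional. In every $d$-product of $(X_n)_{n\ge1}$ there is a subspace $Z$ which has $X_0$ as a quotient and on which every $\pi_n$ is strictly singular.
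\end{proposition}

\begin{proof}
Multiplying $q_n$ by a constant, we may assume that each $x\in X_{n-1}$ has a preimage of norm at most $\|x\|/2$. Set
\[
Z=\{z\in\tilde X: q_{n+1}z(n+1)=z(n)\text{ for all }n\ge1\}.
\]
By successive liftings, every element of $X_1$ is the first term of some $z\in Z$ with $\|z\|_1<\infty$. Hence $Z$ is infinite dimensional and $q_1\pi_1$ maps it onto $X_0$. On $Z$ we have $\pi_n=q_{n+1}\pi_{n+1}$, which is strictly singular.
\end{proof}

We also recall the interpolation space of \cite{DFJP}. Let $W$ be a closed bounded absolutely convex subset of a Banach space $V$, and let $\|\cdot\|_n$ be the gauge of $2^nW+2^{-n}B_V$. Denote by $\Delta(V,W)$ the diagonal of the $\ell^2$-sum of the spaces $(V,\|\cdot\|_n)$, and by $J:\Delta(V,W)\to V$ the natural injection. The image of the unit ball under $J$ contains $W$ and is almost absorbed by $W$. The density of $\Delta(V,W)$ is at most that of $V$. If $W$ is weakly compact, then $\Delta(V,W)$ is reflexive \cite{DFJP}. The following is also well known.

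\begin{lemma}\label{dfjp}
If $W$ is weakly precompact, then $\Delta(V,W)$ does not contain $\ell^1$.
\end{lemma}

\begin{proof}
Let $U$ be a subspace isomorphic to $\ell^1$. Since $U$ does not contain $\ell^2$, Lemma \ref{hump} shows that $J|_U$ is not strictly singular. So the image of the unit ball contains a sequence equivalent to the basis of $\ell^1$. A sufficiently small uniform perturbation of it is still equivalent to that basis, and can be chosen in a multiple of $W$. This contradicts (R).
\end{proof}

\section{\textbf{A WEAKLY PRECOMPACT SET ON $\omega_1$}}

In this section and the next, $X$ is a nonzero Banach space of density at most $\aleph_1$ not containing $\ell^1$, and $(x_\beta)_{\beta<\omega_1}$ is a dense family in its unit sphere, repetitions being allowed. We define two norms on $c_{00}(\omega_1)$ and prove that the unit vectors $e_\beta$ are weakly precompact for the larger one.

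We begin with the combinatorial tool. It is a form of the $\varrho$-function of \cite{To}, and we include the short proof.

\begin{lemma}\label{rho}
There are sets $F_k(\beta)$, for $k\ge1$ and $\beta<\omega_1$, such that
\begin{itemize}
\item[(F1)] $\beta\in F_k(\beta)\subset[0,\beta]$ and $\#F_k(\beta)\le k$;
\item[(F2)] $F_k(\beta)\subset F_{k+1}(\beta)$ and $\bigcup_kF_k(\beta)=[0,\beta]$;
\item[(F3)] if $\alpha\in F_k(\beta)$, then $F_k(\alpha)=F_k(\beta)\cap[0,\alpha]$.
\end{itemize}
\end{lemma}

\begin{proof}
We use recursion on $\beta$, and require in addition that $k-\#F_k(\beta)\to\infty$ as $k\to\infty$. Put $F_k(0)=\{0\}$. For $\beta>0$ take $\beta_1\le\beta_2\le\cdots$ with $\bigcup_n[0,\beta_n]=[0,\beta)$. Choose $r_1<r_2<\cdots$ so that $\beta_n\in F_{r_{n+1}}(\beta_{n+1})$ and $\#F_k(\beta_n)\le k-n$ for $k\ge r_n$. Define $F_k(\beta)=\{\beta\}$ for $k<r_1$, and
\[
F_k(\beta)=F_k(\beta_n)\cup\{\beta\}\qquad\text{for } r_n\le k<r_{n+1}.
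\]
Then (F1), (F3) and the additional requirement are immediate. The sets increase because $F_{r_{n+1}}(\beta_n)\subset F_{r_{n+1}}(\beta_{n+1})$. Finally $F_k(\beta_n)\subset F_k(\beta)$ for all $k\ge r_n$, so their union is $[0,\beta]$.
\end{proof}

\textbf{Notation.} An \emph{interval} is an order convex subset of $\omega_1$, and $Iu$ is the restriction of $u\in c_{00}(\omega_1)$ to $I$. For a nonempty interval $I$ we put
\[
C(I,k)=\{\beta\in I:\min I\in F_k(\beta)\}.
\]
The intervals and the sets $C(I,k)$ are called \emph{basic sets}. They have only countably many traces on any countable ordinal.

Let $D_k(\gamma)$ be the finite set of vectors supported in $F_k(\gamma)$ whose coordinates have the form $a/b$, with integers $|a|\le k$ and $1\le b\le k$. Every rational finitely supported vector with support in $[0,\gamma]$ belongs to $D_k(\gamma)$ for all large $k$.

\medskip
(a) \textbf{The first norm.} A function $g:\omega_1\to[-1,1]$ acts on $c_{00}(\omega_1)$ by $g(u)=\sum_\beta g(\beta)u(\beta)$. Let $\G$ be the set of the functions
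\[
\beta\longmapsto x^*(x_\beta)\mathbf 1_I(\beta),\qquad x^*\in B_{X^*},\ I\text{ an interval},
\]
and set $\|u\|_\G=\sup_{g\in\G}g(u)$. The set $\G$ is symmetric, compact in $[-1,1]^{\omega_1}$, and closed under restriction to intervals. By (R), every sequence in $\omega_1$ has a subsequence $(\beta_n)$, constant or strictly increasing, such that $(x_{\beta_n})$ is weakly Cauchy. For such a subsequence
\begin{equation}\label{conv}
\lim_ng(\beta_n)\text{ exists for every }g\in\G.
\end{equation}

A finite (possibly empty) or infinite sequence $(u_l)$ in $c_{00}(\omega_1)$ is called a \textbf{$k$-chain} if $\|u_l\|_1\le k$ for all $l$ and
\[
\Big\|\sum a_lu_l\Big\|_\G\ge\frac1k\sum|a_l|\qquad\text{for all finitely supported }(a_l).
\]

\begin{lemma}\label{chain}
There is no infinite $k$-chain.
\end{lemma}

\begin{proof}
The completion for $\|\cdot\|_\G$ is isometrically contained in $C(\G)$. By \eqref{conv} and dominated convergence, $\{e_\beta\}_\beta$ is weakly precompact there. Now apply (S) and (R).
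\end{proof}

(b) \textbf{The second norm.}

\begin{definition}\label{frame}
A \textbf{frame} of length $d\ge1$ consists of nonempty intervals $I_1<\dots<I_d$, positive integers $k_1<\dots<k_{d+1}$, and a $k_1$-chain $(u_l)_{1\le l<d}$ such that
\[
u_l\in D_{k_{i+1}}(\min I_i)\qquad\text{whenever } l<i\le d.
\]
With a frame we associate the sets $C_i=C(I_i,k_{i+1})$, $i\le d$, and
\[
A_j=\{\beta\in C_j: F_{k_i}(\beta)\cap C_i=\emptyset\text{ for all }i<j\},\qquad j\le d.
\]
We denote by $\mathcal H$ the set of all functions $\sum_{j\le d}g_j\mathbf 1_{A_j}$, where the frame is arbitrary and $g_1,\dots,g_d\in\G$.
\end{definition}

Let $V$ be the completion of $c_{00}(\omega_1)$ under the norm
\[
\|u\|=\sup\{h(u):h\in\G\cup\mathcal H\},
\]
and let $W$ be the closed absolutely convex hull of $\{e_\beta\}_\beta$ in $V$. We have $\|u\|_\G\le\|u\|\le\|u\|_1$, so $\|\cdot\|_\G$ extends to a continuous seminorm on $V$. For $\gamma\le\omega_1$, the restriction $P_\gamma$ to $[0,\gamma)$ is a contraction for both $\|\cdot\|$ and $\|\cdot\|_\G$. The formula $Te_\beta=x_\beta$ defines an operator $T:V\to X$ with $\|Tv\|\le\|v\|_\G$.

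\begin{proposition}\label{wpc}
The set $W$ is weakly precompact in $V$.
\end{proposition}

\begin{proof}
By (S) it is enough to show that $(e_{\beta_n})$ has a weakly Cauchy subsequence whenever $(\beta_n)$ is strictly increasing. Passing to a subsequence, we may assume \eqref{conv} and also the following.
\begin{itemize}
\item[$(*)$] If $C$ is a basic set and $k\ge1$, then $F_k(\beta_n)$ meets $C$ either for all large $n$ or for only finitely many $n$.
\end{itemize}
A diagonal argument gives $(*)$, since only the traces of basic sets on $\sup_n\beta_n$ matter. For $k=1$ it says that $\mathbf 1_C(\beta_n)$ converges.

Let $h$ belong to the pointwise closure $\overline{\mathcal H}$. We shall prove that $h(\beta_n)$ converges. Since $V$ is isometrically contained in $C(\G\cup\overline{\mathcal H})$, this will finish the proof.

Write $h$ as the limit of a family $(h^t)_t$ in $\mathcal H$ along an ultrafilter. The objects defining $h^t$ carry the superscript $t$. We say that a statement holds \emph{almost always} (a.a.) if the set of $t$ for which it holds is in the ultrafilter. A quantity that a.a. lies in a fixed finite set is a.a. constant. For subsets $S^t$ of $\omega_1$ we put $\lim S^t=\{\beta:\beta\in S^t\text{ a.a.}\}$.

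\textbf{Step 1.} \emph{Every set $C=\lim C(I^t,k^t)$ is basic.}

The set $I=\lim I^t$ is an interval containing $C$. We may assume that there is $\alpha\in C$. If $k^t=k$ a.a., then $\min I^t\in F_k(\alpha)$ a.a. Hence $\min I^t$ is a.a. constant and $C=C(I,k)$. Otherwise $k^t$ tends to infinity. Given $\beta\in I$, by (F2) and (F3) the sets $F_{k^t}(\alpha)$ and $F_{k^t}(\beta)$ a.a. agree on $[0,\min\{\alpha,\beta\}]$, and this interval a.a. contains $\min I^t$. So $\beta\in C$, and $C=I$.

\medskip
Call $i\in\N$ \emph{visible} if $i\le d^t$ a.a., $k_i^t$ is a.a. constant, and $\lim C_i^t\ne\emptyset$.

\textbf{Step 2.} \emph{Only finitely many integers are visible.}

Suppose otherwise. As $k_i^t$ increases with $i$, every $k_i^t$ is a.a. equal to a constant $k_i$. Let $i$ be visible and let $\alpha\in\lim C_i^t$. Then $\min I_i^t\in F_{k_{i+1}}(\alpha)$ a.a., so $\min I^t_i$ is a.a. equal to a constant $\gamma_i$. For $l<i$ the vector $u_l^t$ lies a.a. in the finite set $D_{k_{i+1}}(\gamma_i)$, so it is a.a. equal to a constant $u_l$. This defines $u_l$ for every $l$, and $(u_l)$ is an infinite $k_1$-chain. This contradicts Lemma \ref{chain}.

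\medskip
Let $S$ be the set of $n$ such that $\beta_n\in\bigcup_jA_j^t$ a.a. Outside $S$ we have $h(\beta_n)=0$, so we may assume that $S$ is infinite. For $n\in S$ define $j_n^t$, almost always, by $\beta_n\in A^t_{j_n^t}$.

\textbf{Step 3.} \emph{There is $n_0\in S$ such that, for each $n\in S$ with $n\ge n_0$, we have $j_n^t=j_{n_0}^t$ a.a.}

Let $n<n'$ be consecutive elements of $S$. Then $j_n^t\le j_{n'}^t$ a.a. Suppose that the inequality is a.a. strict, and fix $r$ with $\beta_n\in F_r(\beta_{n'})$. Write $i=j_n^t$. Since $\beta_n\in C_i^t$, the definition of $A^t_{j_{n'}^t}$ gives $\beta_n\notin F_{k_i^t}(\beta_{n'})$. Hence $i\le k_i^t<r$. It follows that $j_n^t$ is a.a. equal to a visible integer. Different $n$ at which a strict inequality occurs give different integers, so by Step 2 there are finitely many such $n$.

\medskip
Put $j^t=j_{n_0}^t$ and $g=\lim g^t_{j^t}\in\G$. Then $h(\beta_n)=g(\beta_n)$ for $n\in S$, $n\ge n_0$. In view of \eqref{conv}, the next step completes the proof.

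\textbf{Step 4.} \emph{$S$ contains all large $n$.}

The basic set $C=\lim C^t_{j^t}$ contains infinitely many $\beta_n$, hence all but finitely many. Let $n>n_0$ satisfy $\beta_n\in C$ and $n\notin S$. Then a.a. there is $i^t<j^t$ such that, with $\kappa^t=k^t_{i^t}$, the set $F_{\kappa^t}(\beta_n)$ meets $C^t_{i^t}$. On the other hand, $C^t_{i^t}$ lies below $\beta_{n_0}$ and does not meet $F_{\kappa^t}(\beta_{n_0})$. By (F3), this forces $\beta_{n_0}\notin F_{\kappa^t}(\beta_n)$. So $\kappa^t$ is a.a. bounded, and therefore $i^t$ and $\kappa^t$ are a.a. equal to constants $i$ and $k_i$. Since $F_{k_i}(\beta_n)$ is finite, we obtain
\begin{equation}\label{bad}
F_{k_i}(\beta_n)\cap\lim C_i^t\ne\emptyset .
\end{equation}
In particular $i$ is visible, and $i<j^t$ a.a.

There are finitely many integers $i$ with these last two properties. For each of them \eqref{bad} fails for all $n\in S$ with $n\ge n_0$. By Step 1 and $(*)$, it holds for only finitely many $n$.
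\end{proof}

\section{\textbf{STRICTLY SINGULAR QUOTIENT MAPS}}

Here we show that the second norm is essentially larger than the first on every subspace almost absorbed by $W$. The first proposition produces frames. The removal of a set of small mass in its proof is modelled on the incomparability arguments of \cite{AF}.

\begin{proposition}\label{gain}
Let $L_1<L_2<\cdots$ be intervals and let $v_n\in c_{00}(\omega_1)$ have rational coordinates. Assume that
\[
\lambda=\sup_n\|v_n\|_1<\infty,\qquad \supp v_n<L_{n+1},\qquad \|L_nv_n\|_\G>\tfrac12 .
\]
Then for every $\varepsilon>0$ there are finitely supported scalars $(a_n)$ with $\sum|a_n|=1$ such that $\|\sum a_nv_n\|_\G<\varepsilon$ and $\|\sum a_nv_n\|\ge1/4$.
\end{proposition}

\begin{proof}
Fix an integer $k_1\ge\max\{\lambda,1/\varepsilon\}$ and put $M_1=\N$. Suppose that $k_i$ and an infinite set $M_i\subset\N$ have been chosen. For $n<n'$ in $M_i$ let
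\[
b(n,n')=\sum\{|v_{n'}(\beta)|:F_{k_i}(\beta)\cap L_n\ne\emptyset\}.
\]
The set $F_{k_i}(\beta)$ meets at most $k_i$ of the intervals, so $\sum_nb(n,n')\le k_i\lambda$. Consider a subset of $M_i$ with finitely many, but more than $2^{i+2}k_i\lambda$, elements. For each later $n'$, one of these elements $n$ satisfies $b(n,n')<2^{-i-2}$. Hence there is $n_i\in M_i$ such that
\[
M_{i+1}=\{n'\in M_i:n'>n_i,\ b(n_i,n')<2^{-i-2}\}
\]
is infinite. Put $u_i=v_{n_i}$ and $I_i=L_{n_i}$. Then choose $k_{i+1}>k_i$ so large that
\[
I_i\cap\supp u_i\subset C(I_i,k_{i+1})\quad\text{and}\quad u_l\in D_{k_{i+1}}(\min I_i)\text{ for }l<i .
\]
This completes the recursion. Let $B_j$ be the set of $\beta$ such that $F_{k_i}(\beta)$ meets $I_i$ for some $i<j$. By construction,
\begin{equation}\label{mass}
\sum_{\beta\in B_j}|u_j(\beta)|<\tfrac14 .
\end{equation}

By Lemma \ref{chain} there is a least $d$ such that $(u_l)_{l\le d}$ is not a $k_1$-chain. So there are $a_1,\dots,a_d$ with $\sum|a_j|=1$ and $\|\sum a_ju_j\|_\G<1/k_1\le\varepsilon$. By the minimality of $d$, the data $(I_i)_{i\le d}$, $(k_i)_{i\le d+1}$, $(u_l)_{l<d}$ form a frame.

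Choose $g_j\in\G$, supported in $I_j$, with $a_jg_j(u_j)\ge|a_j|/2$. Let $h=\sum_jg_j\mathbf 1_{A_j}\in\mathcal H$. A point of $\supp u_j\setminus B_j$ lies in no $I_i$ with $i\ne j$, and if it lies in $I_j$ then it lies in $A_j$. Thus $h=g_j$ on $\supp u_j\setminus B_j$. Moreover $|h-g_j|\le1$ everywhere. By \eqref{mass}, $a_jh(u_j)\ge|a_j|/4$, and hence $h(\sum a_ju_j)\ge1/4$.
\end{proof}

\begin{proposition}\label{sing}
Let $U$ be a subspace of $V$ such that $W$ almost absorbs $B_U$. Then $T|_U$ is not an isomorphism.
\end{proposition}

\begin{proof}
Suppose that it is. Then there is a least $\delta\le\omega_1$ for which we can find a subspace $U'$ of $U$ and a constant $K\ge1$ with
\begin{equation}\label{delta}
\|w\|\le K\|P_\delta w\|_\G\qquad(w\in U').
\end{equation}
Since $P_0=0$ and $P_{\gamma+1}-P_\gamma$ has rank one, $\delta$ is a nonzero limit ordinal. Fix $\varepsilon>0$ with $(2K+1)\varepsilon<1/4$. There is $\lambda$ such that each element of $KB_{U'}$ is at distance less than $\varepsilon$ from a rational vector in $c_{00}(\omega_1)$ of $\ell^1$ norm at most $\lambda$.

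Put $\gamma_1=0$. Given $\gamma_n<\delta$, the minimality of $\delta$ and \eqref{delta} yield $w_n\in U'$ with $\|P_\delta w_n\|_\G=1$ and $\|P_{\gamma_n}w_n\|_\G<1/4$. Then $\|w_n\|\le K$. Approximating $w_n$ and applying $P_\delta$, we find a rational vector $v_n\in c_{00}(\omega_1)$, supported below $\delta$, with $\|v_n\|_1\le\lambda$ and $\|P_\delta w_n-v_n\|<\varepsilon$. Choose $\gamma_{n+1}\in(\gamma_n,\delta)$ above $\supp v_n$ and put $L_n=[\gamma_n,\gamma_{n+1})$. We have
\[
\|L_nv_n\|_\G=\|v_n-P_{\gamma_n}v_n\|_\G>\tfrac34-2\varepsilon>\tfrac12 .
\]
Let $(a_n)$ be given by Proposition \ref{gain} and set $w=\sum a_nw_n$. Then $\|P_\delta w-\sum a_nv_n\|<\varepsilon$, and so
\[
\tfrac14-\varepsilon\le\|w\|\le K\|P_\delta w\|_\G\le2K\varepsilon .
\]
This contradicts the choice of $\varepsilon$.
\end{proof}

\begin{theorem}\label{cover}
Let $X$ be a nonzero Banach space of density at most $\aleph_1$ not containing $\ell^1$. There are a subspace $Y$ of $\ell^\infty$, of density at most $\aleph_1$ and not containing $\ell^1$, and a strictly singular quotient map from $Y$ onto $X$.
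\end{theorem}

\begin{proof}
The space $Y_0=\Delta(V,W)$ has density at most $\aleph_1$. It does not contain $\ell^1$, by Proposition \ref{wpc} and Lemma \ref{dfjp}. The set $TJ(B_{Y_0})$ contains every $x_\beta$, so its closure contains $B_X$ and $TJ$ is onto. If $TJ$ were an isomorphism on a subspace $U_0$, then $U=J(U_0)$ would contradict Proposition \ref{sing}. Hence $TJ$ is strictly singular.

By (P) we may regard $Y_0$ as a subspace of $\ell^\infty/c_0$. Let $Y$ be its preimage in $\ell^\infty$ and let $q:Y\to Y_0$ be the natural map, whose kernel is $c_0$. Then $Y$ has density at most $\aleph_1$, and $TJq$ is a strictly singular quotient map.

Suppose that $U\subset Y$ is isomorphic to $\ell^1$. Then $q|_U$ is strictly singular, so $U$ contains a normalized basic sequence whose distances to $c_0$ tend to zero. The span of some subsequence embeds into $c_0$, which is impossible for a subspace of $\ell^1$.
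\end{proof}

\section{\textbf{BLOCK-H.I. PRODUCTS OF SUBSPACES OF $\ell^\infty$}}

For separable spaces the next theorem is proved in \cite{AF}, by the methods of \cite{GM} and \cite{AD}. The construction below is essentially the same, since it only needs countable norming sets. We give a complete proof.

\begin{theorem}\label{HI}
Every sequence $(X_n)$ of subspaces of $\ell^\infty$ has a block-H.I. $d$-product.
\end{theorem}

Set $m_j=2^{2^j}$, $n_1=4$ and $n_j=(2n_{j-1})^{2^{j+1}}$. Then $m_{j+1}=m_j^2$. For $j\ge2$ the number $s_j=1-1/\log_2(2n_{j-1})$ satisfies
\begin{equation}\label{par}
(2n_{j-1})^{1-s_j}=2,\qquad n_j^{s_j}=n_j/m_j^2 .
\end{equation}

Let $\mathcal F_n\subset B_{X_n^*}$ consist of $0$ and the coordinate functionals with both signs. We regard its members as functionals on $\Omega_{00}$ supported at $n$. The rational span $\Phi$ of $\bigcup_n\mathcal F_n$ is countable. Fix an injection $\sigma$ from the set of nonempty finite sequences $(f_1,i_1,\dots,f_d,i_d)$, with $f_l\in\Phi$ and $i_l\in\N$, into $4\N$, such that $\sigma(f_1,i_1,\dots,f_d,i_d)>i_d$.

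Let $K$ and $K_j$, $j\ge1$, be the smallest subsets of $\Phi$ with the following properties.
\begin{itemize}
\item[(K1)] $K$ contains every $\mathcal F_n$ and every $K_j$.
\item[(K2)] If $j$ is even, $d\le n_j$ and $f_1<\dots<f_d$ are in $K$, then $m_j^{-1}\sum f_l\in K_j$.
\item[(K3)] If $j$ is odd, $d\le n_j$, $(f_l,i_l)_{l\le d}$ is $j$-special and $E$ is an interval, then $\pm m_j^{-1}E\sum f_l\in K_j$.
\end{itemize}
Here $(f_l,i_l)_{l\le d}$ is \textbf{$j$-special} if $f_1<\dots<f_d$, $f_l\in K_{i_l}$ for all $l$, and
\[
i_1\in4\N+2,\qquad m_{i_1}\ge n_j^2,\qquad i_{l+1}=\sigma(f_1,i_1,\dots,f_l,i_l).
\]
Zero terms are allowed and are disregarded in the condition $f_1<\dots<f_d$. A functional may belong to several $K_j$.

These sets are generated in countably many stages. At each stage they are symmetric and closed under restriction to intervals. Every $f\in K$ has coordinates of norm at most one, and $|f(x)|\le\|x\|_1/m_i$ if $f\in K_i$. Thus $\|x\|=\sup_{f\in K}f(x)$ defines a $d$-product.

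\begin{lemma}\label{basic}
Let $j\ge2$, $N=n_j$ and $\eta\ge m_j^{-2}$. Let $x_1<\dots<x_N$ have norm at most $C$, and write $x_I=\sum_{k\in I}x_k$. Assume that for all $k$ and all intervals $I\subset[1,N]$,
\begin{itemize}
\item[(a)] $|f(x_k)|\le C/m_i$ whenever $f\in K_i$, $i<j$;
\item[(b)] $|f(x_I)|\le C(\eta\,\#I+1)$ whenever $f\in K_i$, $i\ge j$.
\end{itemize}
Then $x=\sum_{k\le N}x_k$ satisfies $\|x\|\le2C\eta N$, and $|f(x)|\le4C\eta N/m_i$ for $f\in K_i$, $i<j$.
\end{lemma}

\begin{proof}
Put $s=s_j$ and $\varphi(t)=\eta t+t^s$. We show, by induction on the stage at which $f\in K$ appears, that $|f(x_I)|\le C\varphi(\#I)$ for all intervals $I$. This is clear for $f\in\mathcal F_n$, and follows from (b) for $f\in K_i$, $i\ge j$.

Let $f=m_i^{-1}\sum_{l\le d}f_l\in K_i$, where $i<j$, $d\le n_i$ and $f_1<\dots<f_d$ satisfy the estimate. Let $I_0$ be the set of $k\in I$ such that $\ran x_k$ meets at least two of the sets $\ran f_l$. Let $I_l$ be the set of $k\in I\setminus I_0$ such that $\ran x_k$ meets $\ran f_l$. Then $\#I_0\le d$, and $I_1,\dots,I_d$ are disjoint intervals. We apply (a) on $I_0$ and the inductive hypothesis on each $I_l$. Hölder's inequality for the at most $2n_{j-1}$ resulting terms, together with \eqref{par}, gives
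\[
|f(x_I)|\le\frac C{m_i}\Big(\varphi(1)\,\#I_0+\sum_{l=1}^d\varphi(\#I_l)\Big)\le\frac{2C}{m_i}\varphi(\#I).
\]
This completes the induction, and the last inequality then holds for all $f\in K_i$, $i<j$. Finally $\varphi(N)\le2\eta N$ by \eqref{par}.
\end{proof}

\begin{lemma}\label{average}
For every block space $U$ and every $r$ there is $x\in U$ with $1/2\le\|x\|\le1$ and $|f(x)|\le2/m_i$ for all $f\in K_i$, $i\le r$.
\end{lemma}

\begin{proof}
Put $M=n_r$. We claim that there are $z_1<\dots<z_M$ in $U$, of norm at most one, with $\|\sum z_k\|\ge M/2$. If not, then by induction on $s$ every sum of $M^s$ successive norm one vectors of $U$ has norm at most $(M/2)^s$. Take an even $i>r$ and $s=2^{i+1}$. Then $M^s\le n_i$, so by (K2) such a sum has norm at least $M^s/m_i$. This is absurd, since $2^s=m_i^2$.

Let $x=M^{-1}\sum z_k$. If $f_1<\dots<f_d$ are in $K$ and $d\le M$, then $\ran f_l$ meets $\ran z_k$ for at most $2M$ pairs $(l,k)$. So $\sum_l|f_l(x)|\le2$, and the result follows.
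\end{proof}

\begin{lemma}\label{exact}
For every block space $U$ and every even $j$ there are $y\in U$ and $y^*\in K_j$ such that $\ran y^*\subset\ran y$, $y^*(y)=1$, $\|y\|\le12$, and
\[
|f(y)|\le 24/m_{\min\{i,j\}}\qquad(f\in K_i,\ i\ne j).
\]
\end{lemma}

\begin{proof}
Put $N=n_j$. Choose inductively $x_1<\dots<x_N$ in $U$ and integers $j=r_1<\dots<r_{N+1}$, so that $x_k$ satisfies Lemma \ref{average} for $r_k$ and $\|x_k\|_1\le m_{r_{k+1}}/N$. Let $f\in K_i$. Then $|f(x_k)|\le2/m_i$ if $i\le r_k$, and $|f(x_k)|\le1/N$ if $i\ge r_{k+1}$. At most one $k$ is covered by neither case. Hence
\begin{equation}\label{ris}
|f(x_I)|\le2\,\#I/m_i+2\qquad(I\subset[1,N]).
\end{equation}
Lemma \ref{basic} applies with $C=2$ and $\eta=1/m_j$. For $x=\sum x_k$ it gives $\|x\|\le4N/m_j$, and $|f(x)|\le8N/(m_im_j)$ if $i<j$. If $i>j$, then \eqref{ris} and $N\ge m_j^2$ give $|f(x)|\le4N/m_j^2$.

Take $f_k\in K$ with $\ran f_k\subset\ran x_k$ and $f_k(x_k)\ge1/3$. Put $y^*=m_j^{-1}\sum f_k$. Then $y^*(x)\ge N/(3m_j)$, and $y=x/y^*(x)$ has the required properties.
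\end{proof}

\begin{proof}[Proof of Theorem \ref{HI}]
Let $U,U'$ be block spaces, let $j\ge3$ be odd and put $N=n_j$. By Lemma \ref{exact} we choose $y_1<\dots<y_N$, alternately in $U$ and $U'$, and a $j$-special sequence $(y_k^*,j_k)_{k\le N}$, such that $(y_k,y_k^*)$ satisfies that lemma for $j_k$. By (K3),
\begin{equation}\label{low}
\Big\|\sum y_k\Big\|\ge N/m_j .
\end{equation}
We check the hypotheses of Lemma \ref{basic} for $x_k=(-1)^ky_k$, $C=24$ and $\eta=m_j^{-2}$. Since every $j_k$ exceeds $j$, (a) holds. Let $f\in K_i$ with $i>j$. Then $|f(y_k)|\le24/m_j^2$ unless $j_k=i$, and this happens for at most one $k$. So (b) holds for $i>j$.

It remains to consider $f=\pm m_j^{-1}E\sum_{l\le d}f_l$, where $(f_l,i_l)_{l\le d}$ is $j$-special and $d\le N$. Let $r\ge0$ be the largest integer such that $(f_l,i_l)=(y_l^*,j_l)$ for all $l\le r$. Then
\[
\Big|\sum_{l\le r}(Ef_l)(x_I)\Big|\le1+2\cdot12 .
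\]
Indeed, the $k\in I\cap[1,r]$ with $\ran y_k\subset E$ form an interval and contribute an alternating sum of ones, and at most two other $k$ contribute.

Now let $l>r$. The map $\sigma$ is injective and its range contains neither $i_1$ nor $j_1$. Therefore $i_l\ne j_k$, except possibly when $l=k=r+1$. That pair contributes at most $12$. For each of the at most $N^2$ other pairs, $|(Ef_l)(y_k)|\le24/N^2$. Altogether $|f(x_I)|\le61/m_j\le24$, and (b) holds for $i=j$.

Lemma \ref{basic} and \eqref{low} yield
\[
\Big\|\sum(-1)^ky_k\Big\|\le\frac{48N}{m_j^2}\le\frac{48}{m_j}\Big\|\sum y_k\Big\| .
\]
Let $u\in U$ and $u'\in U'$ be the sums of the $y_k$ chosen in the respective spaces. As $j$ may be arbitrarily large, the proof is complete.
\end{proof}

\section{\textbf{THE COHEN MODEL}}

In this section we find spaces of density $\aleph_2\le\mathfrak c$ for which lifting to $\ell^\infty$ creates a copy of $\ell^1$. The tool is Kunen's isomorphism of names argument \cite{K1}. Brech and Koszmider \cite{BK} used it to show that $C[0,\omega_2]$ consistently does not embed into $\ell^\infty/c_0$. For standard facts on forcing we refer to \cite{K2}.

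We work in a ground model satisfying CH and force with $\mathbb P=\mathrm{Fn}(\kappa,2)$, where $\kappa\ge\omega_2$. Cardinals are preserved, and $\mathfrak c\ge\aleph_2$ in the extension.

\begin{lemma}\label{names}
Suppose that $p\in\mathbb P$ forces $\dot z_\alpha\in\ell^\infty$ for all $\alpha<\omega_2$. There is an infinite set $I\subset\omega_2$ with the following property. For rationals $a_1,\dots,a_n,c$, the truth of
\[
p\Vdash\Big\|\sum_{i\le n}a_i\dot z_{\alpha_i}\Big\|\ge c
\]
does not depend on the choice, or the order, of distinct $\alpha_1,\dots,\alpha_n\in I$.
\end{lemma}

\begin{proof}
Code $z_\alpha$ by the set $\{(n,q)\in\N\times\mathbb Q:q<z_\alpha(n)\}$, and take a nice name for this set. It is supported by a countable set $S_\alpha\subset\kappa$ containing the domain of $p$. By CH, $\aleph_2$ of the $S_\alpha$ form a $\Delta$-system with root $R$, and we may assume that the sets $S_\alpha\setminus R$ have the same cardinality. Fix for these $\alpha$ bijections $\phi_\alpha$ from one countable set $S\supset R$ onto $S_\alpha$ which are the identity on $R$. By CH there are only $\aleph_1$ nice names supported by $S$. So for all $\alpha$ in an infinite set $I$, our name is the image under $\phi_\alpha$ of one fixed name.

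Given a permutation $\pi$ of $I$, consider the permutation of $\kappa$ which is $\phi_{\pi(\alpha)}\phi_\alpha^{-1}$ on $S_\alpha$, $\alpha\in I$, and the identity elsewhere. The induced automorphism of $\mathbb P$ fixes $p$ and carries the name for $z_\alpha$ to the name for $z_{\pi(\alpha)}$.
\end{proof}

We next define the reflexive example. It rests on a large compact family, of the kind studied in \cite{LT}. In the ground model fix injections $r_\beta:\beta\to\{0,1\}^\N$, $\beta<\omega_2$. For $\alpha<\alpha'<\beta$ let $c(\alpha,\alpha',\beta)$ be the length of the longest common initial segment of $r_\beta(\alpha)$ and $r_\beta(\alpha')$. Let $\mathcal A$ consist of the finite sets $s\subset\omega_2$ such that $c\ge\#s$ on every increasing triple from $s$. This family is hereditary. Any three points bound the size of the members containing them, so $\mathcal A$ is compact in $\{0,1\}^{\omega_2}$, also in the extension.

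Every infinite $I\subset\omega_2$ in the ground model contains members of $\mathcal A$ of each size $n$. Indeed, by Ramsey's theorem $I$ has an infinite subset on whose triples either $c\ge n$ always or $c<n$ always. The second case is impossible, as one sees by taking $\beta$ with more than $2^n$ predecessors in that subset.

In the extension, let $V_{\mathcal A}$ be the completion of $c_{00}(\omega_2)$ under the norm $\sup_{s\in\mathcal A}|\sum_{\alpha\in s}u(\alpha)|$. It is isometrically contained in $C(\mathcal A)$, so every sequence of distinct unit vectors is weakly null. By Krein's theorem their closed absolutely convex hull $W_{\mathcal A}$ is weakly compact. Hence $E_{\mathcal A}=\Delta(V_{\mathcal A},W_{\mathcal A})$ is reflexive. It has density $\aleph_2$, and the vectors $e_\alpha$ lie in its unit ball.

\begin{theorem}\label{cohen}
In the extension, every subspace $Z$ of $\ell^\infty$ which has $C[0,\omega_2]$ or $E_{\mathcal A}$ as a quotient contains $\ell^1$.
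\end{theorem}

\begin{proof}
In the first case lift the functions $\mathbf 1_{[0,\alpha]}$, and in the second the vectors $e_\alpha$, to a bounded family $(z_\alpha)_{\alpha<\omega_2}$ in $Z$. After multiplying the family by a constant we have, respectively,
\begin{align}
\Big\|\sum_{i\le n}a_iz_{\alpha_i}\Big\|&\ge\Big|\sum_{i=k}^na_i\Big| &&\text{for }\alpha_1<\dots<\alpha_n,\ k\le n;\label{c1}\\
\Big\|\sum_{\alpha\in s}a_\alpha z_\alpha\Big\|&\ge\frac12\sum_{\alpha\in s}|a_\alpha| &&\text{for }s\in\mathcal A.\label{c2}
\end{align}
Take names for the $z_\alpha$ and a condition $p$ in the generic filter which forces the relevant inequalities. Let $I$ be given by Lemma \ref{names}.

In the first case \eqref{c1} then holds for distinct $\alpha_i\in I$ in any order and for rational coefficients. Placing the positive coefficients last, or the negative ones last, we get
\[
\Big\|\sum a_iz_{\alpha_i}\Big\|\ge\frac12\sum|a_i| .
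\]
In the second case the same inequality follows from \eqref{c2}, since $I$ contains members of $\mathcal A$ of every size. Thus any sequence of distinct elements of $I$ gives a sequence in $Z$ equivalent to the basis of $\ell^1$.
\end{proof}

\section{\textbf{FINAL RESULTS AND PROBLEMS}}

We now combine the preceding sections.

\begin{proof}[Proof of Theorems \ref{A} and \ref{D}]
Let $X_0=X$ have density at most $\aleph_1$ and not contain $\ell^1$. We may assume that $X\ne\{0\}$. The space given by Theorem \ref{cover} again satisfies the hypotheses of that theorem. By iteration we obtain subspaces $X_1,X_2,\dots$ of $\ell^\infty$ and strictly singular quotient maps $q_n:X_n\to X_{n-1}$.

Apply Proposition \ref{limit} to the block-H.I. $d$-product given by Theorem \ref{HI}. The resulting space $Z$ has $X$ as a quotient, and it is H.I. by Lemma \ref{hump}. If we use the $\ell^p$-sum or the $c_0$-sum instead, the same lemma gives Theorem \ref{D}. In each case $Z$ has density at most $\aleph_1$.

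The alternatives in Theorem \ref{A} exclude each other, because a bounded lifting of a sequence equivalent to the basis of $\ell^1$ is again equivalent to it.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
A H.I. space embeds into $\ell^\infty$ and does not contain $\ell^1$. This gives the necessity of the conditions in Theorem \ref{B}, and under CH their sufficiency is Theorem \ref{A}. Together with Theorem \ref{cohen}, it also shows that in the Cohen model $C[0,\omega_2]$ and $E_{\mathcal A}$ are not quotients of H.I. spaces. The space $E_{\mathcal A}$ does not contain $\ell^1$ and has density $\aleph_2\le\mathfrak c$, so the equivalence in Theorem \ref{B} fails in that model.
\end{proof}

Argyros and Felouzis factored their $\mathbf a$-thin operators through H.I. spaces. For operators defined on $\ell^1(\Gamma)$ we obtain an exact criterion.

\begin{corollary}
Let $S:\ell^1(\Gamma)\to E$ be an operator whose range has density at most $\aleph_1$. Then $S$ factors through a H.I. space if and only if it is strictly singular.
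\end{corollary}

\begin{proof}
Every subspace of $\ell^1(\Gamma)$ contains $\ell^1$, so the condition is necessary. Conversely, let $S$ be strictly singular. Let $V$ and $W$ be the closures of the range of $S$ and of the image of the unit ball. Then $W$ is weakly precompact by (R). The operator $S$ factors through $\Delta(V,W)$, which is a quotient of a H.I. space $Z$ by Lemma \ref{dfjp} and Theorem \ref{A}. The lifting property of $\ell^1(\Gamma)$ gives a factorization through $Z$.
\end{proof}

When CH fails, our results do not describe the quotients of H.I. spaces whose density lies between $\aleph_2$ and $\mathfrak c$. Such a space must be a quotient of a subspace of $\ell^\infty$ not containing $\ell^1$, and we do not know whether this is sufficient.

\begin{center}
\textbf{Problems}
\end{center}

\begin{enumerate}
\item Is it provable in ZFC that every subspace of $\ell^\infty$ not containing $\ell^1$ is a quotient of a H.I. space? By Sections 1 and 4, this is equivalent to asking whether each such subspace is the image of another one under a strictly singular operator.
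\item Is the equivalence in Theorem \ref{B} consistent with the negation of CH?
\end{enumerate}

\end{document}
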